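\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\newcommand\C{{\mathbb{C}}}
\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\dg{\trianglerighteq}
\newcommand\mm[1]{\langle #1 \rangle}

\begin{document}

\title{The Group-theoretic Approach to Matrix Multiplication\\
Attains Exponent $9/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohn and Umans bounded the exponent $\omega$ of matrix multiplication
in terms of the character degrees of any finite group that supports a
large matrix product. The best bounds previously obtained in this way
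were about $2.37$. We show that for every $\varepsilon>0$, a wreath
product of a cyclic group with a symmetric group gives the bound
$9/4+\varepsilon$, while having order at most $n^{2+\varepsilon}$ and
supporting $n \times n$ matrix multiplication. The groups come from
simultaneous triple product constructions in cyclic groups, which also
attain the best known exponents for rectangular matrices. The
inequality $\omega \le 9/4$ itself is a recent theorem of OpenAI, whose
proof uses a change of basis that is not available inside a group. Our
main step replaces it with a combinatorial construction. If the
recently claimed lower bound $\omega \ge 9/4$ is correct, then no
finite group does better than ours.
\end{abstract}

\section{Introduction}

Let $\omega$ be the infimum of the numbers $\tau$ for which
$n \times n$ complex matrices can be multiplied in $O(n^\tau)$
arithmetic operations. Strassen \cite{S69} proved $\omega<2.81$,
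Coppersmith and Winograd \cite{CW} proved $\omega<2.376$, and
refinements of their method brought the bound down to about $2.371$
(see \cite{DEK}). In October 2026, OpenAI \cite{OAI} proved
$\omega \le 9/4$. Expositions and variants appear in
\cite{ABZ,DLSW,Li,Pass}, and the rectangular case is treated in
\cite{U,ABZ}. A preprint of November 2026 is reported in
\cite[Section~2.2]{QF} to claim the matching lower bound
$\omega \ge 9/4$. We have not checked that claim, and none of our
proofs depend on it.

Cohn and Umans \cite{CU} proposed bounding $\omega$ by means of finite
groups. They showed that if $G$ realizes $n \times n$ matrix
multiplication, in the sense recalled below, and has character degrees
$\{d_i\}$, then
\begin{equation}\label{eq:CU}
n^\omega \le \sum_i d_i^\omega .
\end{equation}
They also found such groups of order $n^{2+o(1)}$, but in those
examples the character degrees are too large for \eqref{eq:CU} to say
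anything. Cohn, Kleinberg, Szegedy, and Umans \cite{CKSU} obtained
$\omega<2.41$ from \eqref{eq:CU}, and the framework is known to capture
the Coppersmith--Winograd family of algorithms (see \cite{CKSU,BCGPU}).
As far as we know, no group has been shown to give a bound below
$2.37$. In this paper:
\begin{itemize}
\item We prove that \eqref{eq:CU} yields every bound above $9/4$
(Theorem~\ref{theorem:wreath}). For each $\varepsilon>0$, some wreath
product $G=(\Z/M\Z) \wr S_k$ realizes $n \times n$ matrix
multiplication with
$$
|G| < n^{2+\varepsilon} \qquad\textup{and}\qquad
\sum_i d_i^{9/4+\varepsilon} < n^{9/4+\varepsilon}.
$$

\item We prove that every sufficiently large cyclic group gives the
bound $9/4+\varepsilon$ through the simultaneous triple product
property (Corollary~\ref{corollary:allcyclic}). More generally, a
cyclic group of order $kn^{w+\varepsilon}$ supports $k$ independent
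matrix products with dimensions $n^{x_1}$, $n^{x_2}$, $n^{x_3}$, for
large $n$ and suitable $k$ (Theorem~\ref{theorem:cyclic}). Here
\begin{equation}\label{eq:w}
w = w(x) = \frac{(x_1x_2+x_2x_3+x_3x_1)^2}{4x_1x_2x_3}
\end{equation}
is the rectangular exponent bound of \cite{U,ABZ}.

\item We observe that these constructions are optimal for thin
rectangular products such as $x=(1,1,1/2)$, and that they are optimal
for square products provided $\omega \ge 9/4$
(Section~\ref{section:conclusions}). In that case the best bound
obtainable from \eqref{eq:CU} is $\omega$ itself.
\end{itemize}

We do not lower the best known upper bound on $\omega$. What is new is
the existence of groups and subsets with these parameters, which does
not follow from a bound on tensor rank.

\subsection{Polynomial multiplication without changes of basis}

An embedding into a group algebra places each matrix entry on a single
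group element and sets the other coefficients to zero. It cannot form
linear combinations of the entries. Thus, we must work with the
supports of tensors, and only with operations that discard terms.

The proof in \cite{OAI} studies the tensor for multiplying a polynomial
with $a$ coefficients by one with $b$ coefficients, and it has three
ingredients. The first separates several computations that share an
input. The second packs short polynomial products into a long one. Both
can be carried out on supports, and we borrow them
(Lemmas~\ref{lemma:separate} and~\ref{lemma:interleave}). The third
turns two products of shape $(a,b)$ with a common first factor into
products of shapes $(a,b-1)$ and $(a,b+1)$. It shows that a certain
measure of the tensor is concave in $b$, and it is needed to reach
$9/4$. However, it rests on the Clebsch--Gordan decomposition for
$SL_2$, and it cannot be carried out on supports: the two supports have
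the same number of terms, so nothing may be discarded, yet for
$a \ge 2$ they are not isomorphic.

Our substitute works at twice the scale. Start with two products of
shape $(2a,b+b')$ that have a common first factor, and cut that factor
in half. Cut the second factor into lengths $b,b'$ in one product and
into lengths $b',b$ in the other. Each half of the first factor then
meets one piece of length $b$ and one of length $b'$, and the two
halves can be made independent of each other. We have traded one large
instance for two instances of half the size. That trade loses something
at any fixed size, but it loses nothing in the limit of large $a$ and
$b$, so concavity holds for a limiting function.

The number $9/4$ then appears much as it does in \cite{OAI}. If cyclic
groups could not beat the exponent $\tau$, the limiting function
$F(a,b)$ would be symmetric, concave in each variable, and homogeneous
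of degree $3/\tau$. Packing short products into a long one forces its
slope in $b$ to be at least $F(a,b)/(b+a/2)$. At $a=b=1$, Euler's
identity for homogeneous functions gives $3/\tau \ge 2/3+2/3$, so
$\tau \le 9/4$.

\subsection{Outline}

Sections~\ref{section:patterns} and~\ref{section:cutting} contain the
combinatorial constructions. Section~\ref{section:value} defines a
numerical invariant that keeps track of them, and
Section~\ref{section:limit} analyzes it at large scales. We return to
groups in Sections~\ref{section:cyclic} and~\ref{section:wreath}, which
treat cyclic groups and wreath products, respectively.
Section~\ref{section:conclusions} discusses optimality and what remains
open.

\subsection{Preliminaries}

Following \cite{CU}, a finite group $G$ \emph{realizes}
$\mm{n_1,n_2,n_3}$ if it has subsets $U_1,U_2,U_3$ of sizes
$n_1,n_2,n_3$ with the \emph{triple product property}: whenever
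$q_i \in U_iU_i^{-1}$ and $q_1q_2q_3=1$, all three $q_i$ equal $1$.
Theorem~4.1 of \cite{CU} then gives
$(n_1n_2n_3)^{\omega/3} \le \sum_i d_i^\omega$. The
\emph{pseudo-exponent} $\alpha(G)$ is the least value of
$3\log|G|/\log(n_1n_2n_3)$ over all realizations with $n_1n_2n_3>1$,
and $\gamma(G)$ is defined by $\max_i d_i = |G|^{1/\gamma(G)}$.
Corollary~4.2 of \cite{CU} states that if $\alpha<\gamma$, then
\begin{equation}\label{eq:race}
\omega \le \alpha\,\frac{\gamma-2}{\gamma-\alpha}.
\end{equation}

Following \cite{CKSU}, $k$ triples $(A_t,B_t,C_t)$ of non-empty subsets
of an abelian group $H$ have the \emph{simultaneous triple product
property} if the equation
$$
(a-b)+(b'-c)+(c'-a')=0,
$$
with $a \in A_t$, $b \in B_t$, $b' \in B_{t'}$, $c \in C_{t'}$,
$c' \in C_{t''}$, and $a' \in A_{t''}$, forces $t=t'=t''$, $a=a'$,
$b=b'$, and $c=c'$. In that case
$\sum_t (|A_t||B_t||C_t|)^{\omega/3} \le |H|$ by
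\cite[Theorem~5.5]{CKSU}.

We need two facts about character degrees: $\sum_i d_i^2=|G|$, and no
$d_i$ exceeds the index of an abelian subgroup (see \cite{H}). We write
$[m]=\{1,\dots,m\}$ and $\xi^+=\max(\xi,0)$. In
Sections~\ref{section:patterns} through~\ref{section:limit}, the
letters $i,j,l$ stand for $1,2,3$ in some order.

\section{Patterns and degenerations}\label{section:patterns}

A \emph{pattern} is a finite, non-empty set of triples $(v_1,v_2,v_3)$.
The elements that occur in position $i$ are its \emph{vertices on leg
$i$}. Two patterns are isomorphic if renaming the vertices on each leg
turns one into the other. The product $\Phi \times \Psi$ consists of
the triples $((v_1,v_1'),(v_2,v_2'),(v_3,v_3'))$ with $v \in \Phi$ and
$v' \in \Psi$. We write $\Phi \sqcup \Psi$ for the union of copies of
$\Phi$ and $\Psi$ with no common vertices, and $k \cdot \Phi$ for $k$
such copies of $\Phi$. We call $\Phi_1 \cup \dots \cup \Phi_s$ a
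\emph{union along leg $i$} if distinct pieces have no common vertices
on the other two legs. They may overlap arbitrarily on leg $i$.

The following is the standard notion of combinatorial degeneration
(see \cite[Chapter~15]{BCS}).

\begin{definition}
We write $\Phi \dg \Psi$ if there are integer weights $u_1,u_2,u_3$ on
the vertices of the three legs of $\Phi$ such that
$u_1(v_1)+u_2(v_2)+u_3(v_3) \ge 0$ for all $v \in \Phi$, and the
triples of total weight zero form a pattern isomorphic to $\Psi$.
\end{definition}

Deleting vertices is a degeneration, because we can give the deleted
vertices weight $1$ and the others weight $0$. Degenerations can be
multiplied, by adding their weights. They can also be composed: if $u$
gives $\Phi \dg \Psi$ and $u'$ gives $\Psi \dg \Theta$, extend $u'$ by
zero and use $Ku+u'$ with $K$ large.

For a vector $m=(m_1,m_2,m_3)$ of positive integers, the matrix
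multiplication pattern is
$$
\mm{m} = \{((e_2,e_3),(e_3,e_1),(e_1,e_2)) :
e_1 \in [m_1],\ e_2 \in [m_2],\ e_3 \in [m_3]\}.
$$
We multiply and divide such vectors coordinatewise, so
$\mm{m} \times \mm{m'} \cong \mm{mm'}$. Let $E_i(K)$ be $\mm{m}$ with
$m_i=K$ and $m_j=m_l=1$. Then $\Phi \times E_i(K)$ consists of $K$
copies of $\Phi$ that have leg $i$ in common and are otherwise
disjoint.

The role of the cyclic group will be played by the triangular array
$$
T_N = \{v \in \Z_{\ge 0}^3 : v_1+v_2+v_3=N-1\},
$$
and that of polynomial multiplication by
$$
P_{ij}(a,b) = \{v \in \Z^3 : v_1+v_2+v_3=0,\ 0 \le v_i<a,\
0 \le v_j<b\}.
$$
Note that $P_{ij}(a,b)=P_{ji}(b,a)$.

\begin{lemma}\label{lemma:triangle}
We have $T_{NN'} \dg T_N \times T_{N'}$, $T_N \dg E_i(N)$,
$T_{m_1m_2m_3} \dg \mm{m}$, and $T_{a+b} \dg P_{ij}(a,b)$.
\end{lemma}

\begin{proof}
Write each vertex of $T_{NN'}$ as $v'+Nv''$ with $0 \le v'<N$. In any
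triple, the sum of the three remainders is non-negative and congruent
to $N-1$ modulo $N$, so it is at least $N-1$. Use the remainders as
weights, subtracting $N-1$ on one leg. The triples of weight zero form
$T_N \times T_{N'}$. For the second assertion, delete all vertices on
leg $i$ except $0$. The third follows from the first two. For the last,
delete the vertices $v_i \ge a$ and $v_j \ge b$, and translate leg $l$.
\end{proof}

\Huge\normalsize
\section{Cutting up polynomial multiplication}\label{section:cutting}

In this section we describe a triple of $P_{ij}(a,b)$ by $x=v_i$,
$y=v_j$, and $z=-v_l$, so that $z=x+y$. We begin by cutting a product
into two independent ones.

\begin{lemma}\label{lemma:cut}
We have $P_{ij}(a+a',b+b') \dg P_{ij}(a,b) \sqcup P_{ij}(a',b')$.
\end{lemma}

\begin{proof}
Give $x$, $y$, and $z$ the weights
$$
(2x-2a+1)^+, \qquad (2y-2b+1)^+, \qquad\textup{and}\qquad
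-(2z-2a-2b+2)^+ .
$$
The total is $\xi^+ + \eta^+ - (\xi+\eta)^+$, where $\xi=2x-2a+1$ and
$\eta=2y-2b+1$ are non-zero. It is non-negative, and it vanishes iff
$\xi$ and $\eta$ have the same sign. The triples with $x<a$ and $y<b$
form $P_{ij}(a,b)$ and have $z \le a+b-2$. Those with $x \ge a$ and
$y \ge b$ form a translate of $P_{ij}(a',b')$ and have $z \ge a+b$.
Thus, the two pieces have no common vertices.
\end{proof}

In particular, $T_{2K} \dg P_{ij}(K,K) \dg K \cdot \mm{1,1,1}$.

The weight of $x$ in this proof does not depend on where the second
factor is cut. That is what makes our replacement for the
Clebsch--Gordan step possible.

\begin{lemma}\label{lemma:twocuts}
We have $P_{ij}(2a,b+b') \times E_i(2) \dg \Phi \sqcup \Phi'$, where
each of $\Phi$ and $\Phi'$ is a union along leg $i$ of a copy of
$P_{ij}(a,b)$ and a copy of $P_{ij}(a,b')$.
\end{lemma}

\begin{proof}
The left side consists of two copies of $P_{ij}(2a,b+b')$ that share
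leg $i$. Apply the weights from Lemma~\ref{lemma:cut}, with $a'=a$, to
the first copy, and apply them with $b$ and $b'$ interchanged to the
second. The two assignments agree on the shared leg. Among the triples
of weight zero, let $\Phi$ consist of those with $x<a$ and $\Phi'$ of
those with $x \ge a$. Then $\Phi$ is made up of $P_{ij}(a,b)$ from the
first copy and $P_{ij}(a,b')$ from the second, and for $\Phi'$ it is
the other way around. No two of these four pieces share a vertex on leg
$j$ or leg $l$.
\end{proof}

The next lemma is a periodic version of the tripling degeneration of
\cite[Lemma~4.2]{OAI}.

\begin{lemma}\label{lemma:interleave}
For positive integers $a,b,c,r$, the pattern $P_{ij}(a,r(a+b+c-1))$
degenerates to a union along leg $i$ of $r$ copies of $P_{ij}(a,b)$ and
$r$ copies of $P_{il}(a,c)$.
\end{lemma}

\begin{proof}
Let $Q=a+b+c-1$. Call $y$ early if its remainder modulo $Q$ is less
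than $b$, and call $z$ early if its remainder is less than $a+b-1$.
Otherwise call them late. If $y$ is early, then so is $z=x+y$. Give
weight $-1$ to each early $y$, weight $1$ to each early $z$, and weight
$0$ to all other vertices. The total is non-negative, and it vanishes
iff $y$ and $z$ are both early or both late.

For $0 \le t<r$, the triples with $y \in tQ+[0,b)$ and arbitrary $x$
form a copy of $P_{ij}(a,b)$, in which $z \in tQ+[0,a+b-1)$. The
triples with $z \in tQ+[a+b-1,Q)$ and arbitrary $x$ form a copy of
$P_{il}(a,c)$, in which $y \in tQ+[b,Q)$. These $2r$ pieces contain all
the triples of weight zero, and their ranges for $y$ are disjoint, as
are their ranges for $z$.
\end{proof}

Finally, a union along one leg can be pulled apart. This is the
separation principle of \cite[Proposition~3.1]{OAI}, in the form given
in \cite{ABZ,DLSW}.

\begin{lemma}\label{lemma:separate}
If $\Phi$ is a union along leg $i$ of $\Phi_0,\dots,\Phi_{K-1}$, then
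$$
\Phi \times T_{2K} \dg
(\Phi_0 \sqcup \dots \sqcup \Phi_{K-1}) \times E_i(K).
$$
\end{lemma}

\begin{proof}
First degenerate $T_{2K}$ to $P_{ij}(K,K)$. A vertex of $\Phi$ on leg
$j$ or leg $l$ determines the index $h$ of its piece. We may therefore
assign the weight $x^2$ on leg $i$, the weight $h^2+2hy$ on leg $j$,
and the weight $-2hz$ on leg $l$. The total is $(x-h)^2$. For each $h$,
the triples with $x=h$ form a copy of $\Phi_h \times E_i(K)$. These
copies are now disjoint on leg $i$ as well, because they use different
values of $x$.
\end{proof}

\section{The value of a pattern}\label{section:value}

Lemma~\ref{lemma:twocuts} uses up a small matrix multiplication
pattern, while Lemma~\ref{lemma:separate} produces one. It is
convenient to allow such patterns to be borrowed for now, and to remove
the loan in Section~\ref{section:cyclic}.

\begin{definition}
A \emph{conversion} is a degeneration
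$T_N \times \mm{m} \dg k \cdot \mm{m'}$. A vector
$p \in \R_{\ge 0}^3$ is \emph{admissible} if $k\,(m'/m)^p \le N$ for
every conversion, where $m^p$ means $m_1^{p_1}m_2^{p_2}m_3^{p_3}$.
\end{definition}

An admissible vector is thus an obstruction to finding efficient
conversions. Fix one for the rest of this section. The \emph{value}
$V(\Phi) \in [1,\infty]$ of a pattern $\Phi$ is the supremum of
$$
\left(\frac{k\,(m'/m)^p}{N}\right)^{1/n}
$$
over all degenerations
$\Phi^n \times T_N \times \mm{m} \dg k \cdot \mm{m'}$ with $n \ge 1$.
It is at least $1$ because every pattern degenerates to a single
triple. This is a combinatorial, unsymmetrized analogue of the
fractional value in \cite{DLSW}, which descends from the value
in~\cite{CW}.

\begin{lemma}\label{lemma:basic}
The value is monotone under degeneration, and it satisfies
\begin{gather*}
V(\Phi \times \Psi) \ge V(\Phi)V(\Psi), \qquad V(\Phi^r)=V(\Phi)^r,
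\qquad V(k \cdot \Phi) \ge k\,V(\Phi),\\
V(\Phi \times \mm{m}) = m^p\,V(\Phi), \qquad
V(\Phi \times T_N) \le N\,V(\Phi), \qquad V(T_N) \le N.
\end{gather*}
\end{lemma}

\begin{proof}
Monotonicity follows by composing degenerations. Given degenerations as
in the definition for $\Phi^n$ and for $\Psi^{n'}$, multiply the
$n'$-th power of the first by the $n$-th power of the second, and merge
the triangular arrays using Lemma~\ref{lemma:triangle}. That proves the
first inequality. Since $V(k \cdot \mm{1,1,1}) \ge k$ and
$V(\mm{m}) \ge m^p$, it also gives the lower bounds for $V(\Phi^r)$,
$V(k \cdot \Phi)$, and $V(\Phi \times \mm{m})$.

For the upper bounds, a degeneration for the $n$-th power of $\Phi^r$
is one for $\Phi^{rn}$. A degeneration for the $n$-th power of
$\Phi \times \mm{m}$ or $\Phi \times T_N$ gives one for $\Phi^n$, with
an additional factor of $\mm{m^n}$ or $T_{N^n}$ on the left. Finally,
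admissibility says that $V(\mm{1,1,1})=1$, so $V(T_N) \le N$.
\end{proof}

The second part of the next lemma is the counterpart of the
superadditivity inequalities in \cite{OAI,ABZ,DLSW}, and it is proved
in the same way.

\begin{lemma}\label{lemma:sums}
We have
$V(\Phi_1 \sqcup \dots \sqcup \Phi_s) \ge \sum_h V(\Phi_h)$. If $p_i>0$
and $\Phi$ is a union along leg $i$ of $\Phi_1,\dots,\Phi_s$, then
$$
V(\Phi)^{1/p_i} \ge \sum_h V(\Phi_h)^{1/p_i}.
$$
\end{lemma}

\begin{proof}
Let $\Phi$ be the union in either case. Fix non-negative integers
$n_1,\dots,n_s$ with sum $n$, let $K$ be the corresponding multinomial
coefficient, and let $\Psi=\prod_h \Phi_h^{n_h}$. Each triple of
$\Phi^n$ determines a word in $[s]^n$, which can be read from its
vertex on leg $j$ or on leg $l$. Delete the vertices on leg $j$ whose
words do not contain each $h$ exactly $n_h$ times. What remains is a
union along leg $i$ of $K$ copies of $\Psi$.

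In the first case these copies are disjoint, so
$V(\Phi)^n \ge K \prod_h V(\Phi_h)^{n_h}$. In the second case,
Lemmas~\ref{lemma:separate} and~\ref{lemma:basic} give
$2K\,V(\Phi)^n \ge K^{1+p_i}V(\Psi)$, and hence
$$
\bigl(2V(\Phi)^n\bigr)^{1/p_i} \ge K \prod_h V(\Phi_h)^{n_h/p_i}.
$$
In each case, sum over the at most $(n+1)^s$ choices of
$n_1,\dots,n_s$, apply the multinomial theorem, take $n$-th roots, and
let $n \to \infty$.
\end{proof}

\section{Passing to large scales}\label{section:limit}

We now show that admissible vectors cannot be too large. Recall the
function $w$ from \eqref{eq:w}.

\begin{theorem}\label{theorem:admissible}
If $p$ is admissible and $x_1,x_2,x_3>0$, then
$p_1x_1+p_2x_2+p_3x_3 \le w(x)$. In particular,
$p_1+p_2+p_3 \le 9/4$.
\end{theorem}

The conversion $T_2 \dg E_i(2)$ shows that each coordinate of $p$ is at
most $1$. If $p_i=0$, then the sum in the theorem is at most $x_j+x_l$.
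That is at most $w(x)$, because
$(x_i(x_j+x_l)+x_jx_l)^2 \ge 4x_ix_jx_l(x_j+x_l)$. For the rest of this
section we may therefore assume that $p_1,p_2,p_3>0$.

For positive integers $a$ and $b$, the sequence $V(P_{ij}(ta,tb))$ is
superadditive in $t$, by Lemmas~\ref{lemma:cut} and~\ref{lemma:sums}.
It lies between $1$ and $t(a+b)$, by Lemmas~\ref{lemma:triangle}
and~\ref{lemma:basic}. Fekete's lemma shows that
$$
L_{ij}(a,b) = \lim_{t \to \infty} \frac{V(P_{ij}(ta,tb))}{t}
$$
exists and is positive and finite. This function is non-decreasing in
each variable, and $L_{ij}(ta,tb)=tL_{ij}(a,b)$ for positive integers
$t$. It extends to positive rational arguments by homogeneity.
Multiplying each argument by a factor in $[1/t,t]$ multiplies $L_{ij}$
by a factor in the same interval, so it extends further to a continuous
function on $(0,\infty)^2$. The extension is positive, monotone, and
homogeneous of degree $1$, and $L_{ij}(a,b)=L_{ji}(b,a)$.

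\begin{lemma}\label{lemma:concave}
The function $f_{ij}(b)=L_{ij}(1,b)^{1/p_i}$ is concave on
$(0,\infty)$. For $b,c>0$ and every positive integer $r$,
$$
f_{ij}(r(1+b+c)) \ge r\bigl(f_{ij}(b)+f_{il}(c)\bigr).
$$
\end{lemma}

\begin{proof}
Let $a,b,b'$ be positive integers. Apply Lemma~\ref{lemma:twocuts} to
$ta,tb,tb'$, take values using Lemmas~\ref{lemma:basic}
and~\ref{lemma:sums}, divide by $t$, and let $t \to \infty$. We obtain
$$
2^{p_i} L_{ij}(2a,b+b') \ge
2\bigl(L_{ij}(a,b)^{1/p_i}+L_{ij}(a,b')^{1/p_i}\bigr)^{p_i}.
$$
By homogeneity, $L_{ij}(2a,b+b')=2L_{ij}(a,(b+b')/2)$, and so the
factor of $2$ on the right cancels:
$$
2L_{ij}(a,(b+b')/2)^{1/p_i} \ge
L_{ij}(a,b)^{1/p_i}+L_{ij}(a,b')^{1/p_i}.
$$
This inequality extends to all positive real arguments by homogeneity
and continuity. Thus, $f_{ij}$ is midpoint concave, and hence concave.
In the same way, Lemma~\ref{lemma:interleave} and monotonicity give
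$$
L_{ij}(a,r(a+b+c))^{1/p_i} \ge
r\bigl(L_{ij}(a,b)^{1/p_i}+L_{il}(a,c)^{1/p_i}\bigr),
$$
and we set $a=1$.
\end{proof}

\begin{lemma}\label{lemma:growth}
There are six numbers $\theta_{ij} \ge 0$, with
$\theta_{ij}+\theta_{il} \le 1$, such that for $a>0$ and $b' \ge b>0$,
$$
\frac{L_{ij}(a,b')}{L_{ij}(a,b)} \ge
\left(\frac{b'+\theta_{ij}a}{b+\theta_{ij}a}\right)^{p_i}.
$$
\end{lemma}

\begin{proof}
Fix $i$. Because $f_{ij}$ is positive and concave, $f_{ij}(b)/b$
decreases to a limit $\sigma_j \ge 0$ as $b \to \infty$, and every
chord of $f_{ij}$ has slope at least $\sigma_j$. Letting $r \to \infty$
in Lemma~\ref{lemma:concave} gives
\begin{equation}\label{eq:slope}
\sigma_j(1+b+c) \ge f_{ij}(b)+f_{il}(c).
\end{equation}
Hence $\sigma_j>0$. Dividing by $c$ and letting $c \to \infty$ shows
that $\sigma_j \ge \sigma_l$. The same holds with $j$ and $l$
interchanged, so the two limits have a common value $\sigma$. Define
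$$
\theta_{ij} = \sup_{b>0} \bigl(f_{ij}(b)/\sigma - b\bigr).
$$
Then $\theta_{ij} \ge 0$, and \eqref{eq:slope} says that
$\theta_{ij}+\theta_{il} \le 1$. For $b' \ge b$,
$$
\frac{f_{ij}(b')}{f_{ij}(b)} \ge 1+\frac{\sigma(b'-b)}{f_{ij}(b)}
\ge 1+\frac{b'-b}{b+\theta_{ij}} = \frac{b'+\theta_{ij}}{b+\theta_{ij}}.
$$
That is the case $a=1$, and the general case follows by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:admissible}]
Let $a,b>0$ and $t>1$. We pass from $(a,b)$ to $(ta,tb)$ one variable
at a time. Lemma~\ref{lemma:growth} gives
$$
t = \frac{L_{ij}(a,tb)}{L_{ij}(a,b)} \cdot
\frac{L_{ji}(tb,ta)}{L_{ji}(tb,a)} \ge
\left(\frac{tb+\theta_{ij}a}{b+\theta_{ij}a}\right)^{p_i}
\left(\frac{ta+\theta_{ji}tb}{a+\theta_{ji}tb}\right)^{p_j}.
$$
Take logarithms, divide by $t-1$, and let $t$ decrease to $1$. The
result is
\begin{equation}\label{eq:euler}
\frac{p_i\,b}{b+\theta_{ij}a} + \frac{p_j\,a}{a+\theta_{ji}b} \le 1 .
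\end{equation}
Now let $s_i=1/x_i$ and $s=s_1+s_2+s_3$. For each of the three
unordered pairs $\{i,j\}$, use \eqref{eq:euler} with $a=s_i$ and
$b=s_j$, and multiply it by $s_l$. When we add these three
inequalities, the right side is $s$, and the coefficient of $p_i$ is
$$
s_js_l\left(\frac{1}{s_j+\theta_{ij}s_i}+
\frac{1}{s_l+\theta_{il}s_i}\right) \ge \frac{4s_js_l}{s}.
$$
Here we have used $1/\xi+1/\eta \ge 4/(\xi+\eta)$ and
$\theta_{ij}+\theta_{il} \le 1$. It follows that
$$
\frac{p_1}{s_1}+\frac{p_2}{s_2}+\frac{p_3}{s_3} \le
\frac{s^2}{4s_1s_2s_3} = w(x),
$$
as desired.
\end{proof}

\section{Cyclic groups}\label{section:cyclic}

Theorem~\ref{theorem:admissible} says that there is no obstruction to
conversions with exponent $w(x)$. A separating hyperplane argument
shows that such conversions exist, and repeating one of them many times
makes the borrowed pattern negligible.

\begin{proposition}\label{proposition:conversion}
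Let $x_1,x_2,x_3,R>0$ and $0<2\delta<\min_i x_i$. Then there are a real
number $D>0$ and a degeneration $T_N \dg k \cdot \mm{q}$ such that
$$
N \le k\,e^{(w(x)+3\delta)D}, \qquad q_i \ge e^{(x_i-2\delta)D}
\quad (i=1,2,3), \qquad k \ge e^{RD}.
$$
\end{proposition}

\begin{proof}
Define the \emph{rate} of a conversion
$T_N \times \mm{m} \dg k \cdot \mm{m'}$ to be the vector
$$
\bigl(\log(N/k),\ \log(m_1'/m_1),\ \log(m_2'/m_2),\
\log(m_3'/m_3)\bigr) \in \R^4 .
$$
By Lemma~\ref{lemma:triangle}, conversions can be multiplied, so the
set of rates is closed under addition. We claim that $(w(x),x)$ lies in
the closed convex cone generated by the rates. If not, there is a
non-zero $(p_0,p) \in \R \times \R^3$ such that $p \cdot y \le p_0h$
for every rate $(h,y)$, while $p \cdot x > p_0w(x)$. The conversions
$T_1 \times E_i(2) \dg \mm{1,1,1}$ and $T_2 \dg E_i(2)$ show that
$0 \le p_i \le p_0$, so $p_0>0$. Then $p/p_0$ is admissible, which
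contradicts Theorem~\ref{theorem:admissible}.

Consequently, some non-negative rational combination of rates is within
$\delta$ of $(w(x),x)$ in every coordinate. Multiply it by a common
denominator $D$, chosen so that $e^{\delta D} \ge 2$. We obtain a
conversion with
$$
N/k \le e^{(w(x)+\delta)D} \qquad\textup{and}\qquad
m_i'/m_i \ge e^{(x_i-\delta)D}.
$$
The integers $q_i=\lfloor m_i'/m_i \rfloor$ are at least
$e^{(x_i-2\delta)D}$. Multiplying the conversion by
$T_{2K} \dg K \cdot \mm{1,1,1}$ makes $k$ as large as we wish and only
doubles $N/k$. Thus, we may assume that
$$
T_N \times \mm{m} \dg k \cdot \bigl(\mm{q} \times \mm{m}\bigr),
\qquad N/k \le e^{(w(x)+2\delta)D}, \qquad k \ge e^{RD}.
$$

The borrowed pattern $\mm{m}$ is returned in each of the $k$ pieces, so
we can use this degeneration $r$ times in succession. Together with
Lemma~\ref{lemma:triangle}, that gives
$$
T_{N^r m_1m_2m_3} \dg T_N^r \times \mm{m} \dg k^r \cdot \mm{q^r}.
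$$
If $e^{\delta rD} \ge m_1m_2m_3$, this degeneration has the required
properties, with $rD$ in place of $D$.
\end{proof}

Next we move from triangular arrays to groups. The idea, which is
standard, is that the weights of a high power of a degeneration take
few values, so we can afford to record them in the group.

\begin{lemma}\label{lemma:embed}
Suppose $T_N \dg k \cdot \mm{q}$ with $N \ge 2$. Then there is a
constant $C$ such that for all $r \ge 1$, every cyclic group of order
at least $Cr^2N^r$ contains $k^r$ triples of subsets, of sizes $q_1^r$,
$q_2^r$, and $q_3^r$, with the simultaneous triple product property.
\end{lemma}

\begin{proof}
Let $\Psi \subseteq T_N$ be the set of triples of weight zero under the
given weights $u_1,u_2,u_3$. For $v,v',v'' \in \{0,\dots,N-1\}^r$, with
coordinates indexed by $0 \le h<r$, set
$\Delta_h=v_h+v_h'+v_h''-(N-1)$ and
$$
\lambda_1=\sum_h \Delta_hN^h, \qquad \lambda_2=\sum_h \Delta_h, \qquad
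\lambda_3=\sum_h \bigl(u_1(v_h)+u_2(v_h')+u_3(v_h'')\bigr).
$$
If $\lambda_1=0$, then $v$, $v'$, and $v''$ are the base $N$ expansions
of three numbers with sum $N^r-1$, and $\lambda_2$ is $N-1$ times the
sum of the carries in that addition. Thus, $\lambda_1=\lambda_2=0$ iff
$(v,v',v'') \in T_N^r$, and $\lambda_1=\lambda_2=\lambda_3=0$ iff
$(v,v',v'') \in \Psi^r$.

Choose a positive integer $B$, independent of $r$, such that
$|\lambda_2|,|\lambda_3|<Br$ always holds. The integer
$\lambda=\lambda_3+Br\lambda_2+(Br)^2\lambda_1$ vanishes iff
$\lambda_1$, $\lambda_2$, and $\lambda_3$ all do. Since
$|\lambda_1|<2N^r$, we have $|\lambda|<4B^2r^2N^r$, so the same is true
of $\lambda$ modulo any $M \ge 4B^2r^2N^r$. Furthermore, $\lambda$ has
the form $\varphi_1(v)+\varphi_2(v')+\varphi_3(v'')$.

Now identify $\Psi^r$ with $k^r \cdot \mm{q^r}$, and restrict the three
maps to its vertices. In $\Z/M\Z$, the equation
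\begin{equation}\label{eq:induced}
\varphi_1(t,e_2,e_3)+\varphi_2(t',e_3',e_1)+\varphi_3(t'',e_1',e_2')=0
\end{equation}
holds iff $t=t'=t''$ and $e_i=e_i'$ for $i=1,2,3$. Define
$$
a_t(e_1)=\varphi_3(t,e_1,1), \quad
b_t(e_2)=\varphi_3(t,1,1)-\varphi_3(t,1,e_2), \quad
c_t(e_3)=-\varphi_1(t,1,e_3).
$$
Applying \eqref{eq:induced} to the index vectors $(e_1,1,e_3)$,
$(1,e_2,e_3)$, and $(e_1,e_2,e_3)$ in turn shows that
\begin{gather*}
\varphi_2(t,e_3,e_1)=c_t(e_3)-a_t(e_1), \qquad
\varphi_1(t,e_2,e_3)=b_t(e_2)-c_t(e_3),\\
\varphi_3(t,e_1,e_2)=a_t(e_1)-b_t(e_2).
\end{gather*}
With these substitutions, the criterion for \eqref{eq:induced} implies
that the maps $a_t$, $b_t$, and $c_t$ are injective and that their
images have the simultaneous triple product property.
\end{proof}

\begin{theorem}\label{theorem:cyclic}
Let $x_1,x_2,x_3,\varepsilon,R>0$. For every sufficiently large $n$
there is an integer $k \ge n^R$ such that every cyclic group of order
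at least $k\,n^{w(x)+\varepsilon}$ contains $k$ triples of subsets, of
sizes $\lceil n^{x_1} \rceil$, $\lceil n^{x_2} \rceil$, and
$\lceil n^{x_3} \rceil$, with the simultaneous triple product property.
\end{theorem}

\begin{proof}
Choose $\delta>0$ so small that $\eta=2\delta/\min_i x_i$ is less than
$1$ and $(w(x)+3\delta)/(1-\eta)<w(x)+\varepsilon$. Let $D$ and
$T_N \dg k_0 \cdot \mm{q}$ be given by
Proposition~\ref{proposition:conversion}; we have $N \ge 2$ because
$k_0>1$. Let $r$ be the least integer with $(1-\eta)Dr \ge \log n$, and
let $k=k_0^r$. Then $q_i^r \ge n^{x_i}$ and $k \ge n^R$, while
$$
Cr^2N^r \le k\,Cr^2e^{(w(x)+3\delta)Dr} \le k\,n^{w(x)+\varepsilon}
$$
when $n$ is large. Apply Lemma~\ref{lemma:embed} and pass to subsets.
\end{proof}

\begin{corollary}\label{corollary:allcyclic}
For each $\varepsilon>0$, every sufficiently large cyclic group $H$
contains $k$ triples of $n$-element subsets with the simultaneous
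triple product property, for some $k$ and $n$ such that
$k\,n^{9/4+\varepsilon}>|H|$.
\end{corollary}

\begin{proof}
Proposition~\ref{proposition:conversion}, with $x=(1,1,1)$ and $\delta$
small, provides a degeneration $T_N \dg k_0 \cdot \mm{q,q,q}$ with
$k_0q^{9/4+\varepsilon}>N \ge 2$. Apply Lemma~\ref{lemma:embed} with
the largest $r$ for which $Cr^2N^r \le |H|$. When $H$ is large,
$|H|<C(r+1)^2N^{r+1}<(k_0q^{9/4+\varepsilon})^r$.
\end{proof}

\section{Wreath products}\label{section:wreath}

To use \eqref{eq:CU} itself, we need a single triple of subsets in a
single group. The passage from one setting to the other is Theorem~7.1
of \cite{CKSU}; we include the short proof. Let
$H \wr S_k=H^k \rtimes S_k$, where
$(\pi \cdot h)_t=h_{\pi^{-1}(t)}$ and $\pi h=(\pi \cdot h)\pi$.

\begin{lemma}\label{lemma:wreath}
If an abelian group $H$ contains $k$ triples of $q$-element subsets
with the simultaneous triple product property, then $H \wr S_k$
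realizes $\mm{n,n,n}$ with $n=k!\,q^k$.
\end{lemma}

\begin{proof}
Let $U_1=\{a\pi : a \in \prod_t A_t,\ \pi \in S_k\}$, and define $U_2$
and $U_3$ in the same way from the sets $B_t$ and $C_t$. Suppose that
$$
(a\pi a'^{-1})(b\rho b'^{-1})(c\sigma c'^{-1})=1,
$$
where the three factors are typical elements of $U_1U_1^{-1}$,
$U_2U_2^{-1}$, and $U_3U_3^{-1}$. After conjugating by $c'$, we find
that $\pi\rho\sigma=1$ and
$$
(c'-a)+\pi \cdot (a'-b)+\pi\rho \cdot (b'-c)=0
$$
in $H^k$. Apply the simultaneous triple product property to the $t$-th
coordinate. It shows that $t=\pi^{-1}(t)=(\pi\rho)^{-1}(t)$ and that
$a_t=a_t'$, $b_t=b_t'$, and $c_t=c_t'$. Since this holds for all $t$,
each of the three factors is $1$.
\end{proof}

The groups in our main theorem have the same form as those in
Section~7.2 of \cite{CU}, where the cyclic group has order $2k$ and one
obtains $\alpha \le \gamma$. We use a larger cyclic group, and subsets
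in place of subgroups.

\begin{theorem}\label{theorem:wreath}
For each $\varepsilon>0$, there are integers $M$, $k$, and $n$ such
that $G=(\Z/M\Z) \wr S_k$ realizes $\mm{n,n,n}$, has order less than
$n^{2+\varepsilon}$, and has character degrees $\{d_i\}$ satisfying
$$
\sum_i d_i^{9/4+\varepsilon} < n^{9/4+\varepsilon}.
$$
Furthermore, $\alpha(G)<2+\varepsilon$ and
$\alpha(G)-2<(1/9+\varepsilon)(\gamma(G)-2)$.
\end{theorem}

\begin{proof}
Let $\delta=\varepsilon/3$, let $R$ be large, and let $q$ be a
sufficiently large integer. Theorem~\ref{theorem:cyclic} with
$x=(1,1,1)$ gives $k \ge q^R$ such that $\Z/M\Z$ contains $k$ triples
of $q$-element subsets with the simultaneous triple product property,
where $M=\lceil kq^{9/4+\delta} \rceil$. By Lemma~\ref{lemma:wreath},
$G$ realizes $\mm{n,n,n}$ with $n=k!\,q^k$.

Set $\Lambda=\log q$, $\ell=(\log k!)/k$, and $\mu=\log M-\ell$.
Because $\log k-1 \le \ell \le \log k$ and $q$ is large,
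$$
(9/4)\Lambda \le \mu \le (9/4+2\delta)\Lambda
\qquad\textup{and}\qquad \ell \ge R\Lambda-1 .
$$
The group $G$ has order $M^kk!$ and has an abelian subgroup of index
$k!$. Thus,
$$
\log|G|=k(2\ell+\mu), \qquad \log n=k(\ell+\Lambda), \qquad
\log \max_i d_i \le k\ell .
$$
For $\tau=9/4+\varepsilon$, it follows that
$$
\sum_i d_i^\tau \le |G| \max_i d_i^{\tau-2} \le e^{k(\tau\ell+\mu)}
< e^{k\tau(\ell+\Lambda)} = n^\tau .
$$
Next,
$$
\alpha(G)-2 \le \frac{\log|G|}{\log n}-2
= \frac{\mu-2\Lambda}{\ell+\Lambda}
\le \frac{(1/4+2\delta)\Lambda}{\ell},
$$
which is less than $\varepsilon$ when $R$ is large. Finally,
$\gamma(G)-2 \ge \mu/\ell \ge (9/4)\Lambda/\ell$, so
$(\alpha(G)-2)/(\gamma(G)-2) \le (1+8\delta)/9<1/9+\varepsilon$.
\end{proof}

In the theorem $n$ exceeds every $d_i$, so $\sum_i (d_i/n)^\tau$ is a
decreasing function of $\tau$. Hence \eqref{eq:CU}, applied to $G$,
proves $\omega<9/4+\varepsilon$. The cruder inequality \eqref{eq:race}
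reaches the same limit, because its right side is $\alpha$ divided by
$1-(\alpha-2)/(\gamma-2)$, and $2/(1-1/9)=9/4$.

\section{Concluding comments}\label{section:conclusions}

\subsection{Optimality}

Let $\omega_{\mathrm{grp}}$ be the infimum of the upper bounds on
$\omega$ that follow from Theorem~4.1 of \cite{CU}, over all finite
groups and all realizations. Theorem~\ref{theorem:wreath} shows that
$$
\omega \le \omega_{\mathrm{grp}} \le 9/4 .
$$
The lower bound mentioned in the introduction would make these
inequalities equalities:

\begin{corollary}\label{corollary:optimal}
If $\omega \ge 9/4$, then $\omega_{\mathrm{grp}}=\omega=9/4$. In that
case the constants $9/4$ and $1/9$ in Theorem~\ref{theorem:wreath}
cannot be lowered for any family of finite groups, and the constant
$9/4$ in Corollary~\ref{corollary:allcyclic} cannot be lowered for any
family of abelian groups.
\end{corollary}

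\begin{proof}
A smaller constant would give $\omega<9/4$, by \eqref{eq:CU},
\eqref{eq:race}, or \cite[Theorem~5.5]{CKSU}, respectively.
\end{proof}

For thin rectangular products no hypothesis is needed. The simultaneous
triple product property implies that the differences $a-b$ with
$a \in A_t$ and $b \in B_t$ are all distinct, so a group containing the
subsets in Theorem~\ref{theorem:cyclic} has order at least
$kn^{x_1+x_2}$. On the other hand, $w(x)=x_1+x_2$ when
$x_3=x_1x_2/(x_1+x_2)$. By passing to subsets, we see that $x_1+x_2$ is
the exact exponent for such constructions whenever
$x_3 \le x_1x_2/(x_1+x_2)$. For example, $k$ independent products of
$n \times n^{1/2}$ by $n^{1/2} \times n$ matrices fit into one cyclic
convolution of length $kn^{2+\varepsilon}$, for suitable $k$.

\subsection{Open questions}

\paragraph{A combinatorial lower bound.}
We have not proved $\omega_{\mathrm{grp}} \ge 9/4$, and so
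Corollary~\ref{corollary:optimal} is conditional. The abelian case is a
statement about sumsets alone, and a direct proof would be valuable
even if the lower bound on $\omega$ is confirmed.

\begin{question}
Is there a combinatorial proof that $|H| \ge kn^{9/4}$ whenever an
abelian group $H$ contains $k$ triples of $n$-element subsets with the
simultaneous triple product property?
\end{question}

\paragraph{Bounded exponent.}
Abelian groups of bounded exponent cannot prove $\omega=2$ through the
simultaneous triple product property \cite{BCC}. Taking powers of the
constructions in Corollary~\ref{corollary:allcyclic} shows that the
groups $(\Z/m\Z)^r$ give the bound $9/4+o(1)$ as $m \to \infty$. Do the
powers of one fixed abelian group reach $9/4$?

\paragraph{Subgroups.}
The sets in Lemma~\ref{lemma:wreath} are generally not subgroups. Can
three subgroups give the bound $9/4+\varepsilon$?

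\paragraph{Size.}
We used a limit and a separating hyperplane, so our proof gives no
estimate for the order of the group in Theorem~\ref{theorem:wreath}.
How quickly must it grow as $\varepsilon \to 0$?

\begin{thebibliography}{99}\small

\bibitem{ABZ}
A.~Amanov, M.~van den Berg, and J.~Zuiddam.
\newblock Multiplying matrices via polynomials: exposition and
barriers.
\newblock arXiv:2610.30054, 2026.

\bibitem{BCC}
J.~Blasiak, T.~Church, H.~Cohn, J.~A. Grochow, E.~Naslund, W.~F. Sawin,
and C.~Umans.
\newblock On cap sets and the group-theoretic approach to matrix
multiplication.
\newblock {\em Discrete Analysis}, 2017:3.

\bibitem{BCGPU}
J.~Blasiak, H.~Cohn, J.~A. Grochow, K.~Pratt, and C.~Umans.
\newblock Matrix multiplication via matrix groups.
\newblock arXiv:2204.03826, 2022.

\bibitem{BCS}
P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi.
\newblock {\em Algebraic Complexity Theory}.
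\newblock Springer-Verlag, 1997.

\bibitem{CKSU}
H.~Cohn, R.~Kleinberg, B.~Szegedy, and C.~Umans.
\newblock Group-theoretic algorithms for matrix multiplication.
\newblock In {\em Proceedings of the 46th Annual Symposium on
Foundations of Computer Science}, pages 379--388, 2005.

\bibitem{CU}
H.~Cohn and C.~Umans.
\newblock A group-theoretic approach to fast matrix multiplication.
\newblock In {\em Proceedings of the 44th Annual Symposium on
Foundations of Computer Science}, pages 438--449, 2003.

\bibitem{CW}
D.~Coppersmith and S.~Winograd.
\newblock Matrix multiplication via arithmetic progressions.
\newblock {\em J. Symbolic Computation}, 9:251--280, 1990.

\bibitem{DLSW}
M.~L. Do\u{g}an, V.~Lysikov, K.~Sakabe, and M.~Walter.
\newblock Tensor value and the 9/4 bound for matrix multiplication.
\newblock arXiv:2611.09716, 2026.

\bibitem{DEK}
E.~Dupont, M.~Eisenberger, B.~Kozlovskii, A.~Mehrabian, F.~J.~R. Ruiz,
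A.~See, R.~Zhou, J.~Alman, V.~Vassilevska Williams, and M.~Balog.
\newblock Improving the matrix multiplication exponent with modern
optimization and AlphaEvolve.
\newblock arXiv:2608.16884, 2026.

\bibitem{H}
B.~Huppert.
\newblock {\em Character Theory of Finite Groups}.
\newblock Walter de Gruyter, Berlin, 1998.

\bibitem{Li}
B.~Li.
\newblock Semidirect sums of tensors and the matrix multiplication
exponent.
\newblock arXiv:2611.04175, 2026.

\bibitem{OAI}
OpenAI.
\newblock An upper bound of 9/4 for the matrix multiplication exponent.
\newblock Preprint, October 2, 2026. \texttt{github.com/openai/math}.

\bibitem{Pass}
R.~Pass.
\newblock Matrix multiplication from polynomial packings: a
constructive and elementary proof of $\omega \le 9/4$.
\newblock arXiv:2610.28627, 2026.

\bibitem{QF}
\newblock Quasi-linear Fourier transforms for solvable groups and for
$SL_2(\mathbb{F}_q)$.
\newblock Preprint, arXiv:2612.42441.

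\bibitem{S69}
V.~Strassen.
\newblock Gaussian elimination is not optimal.
\newblock {\em Numerische Mathematik}, 13:354--356, 1969.

\bibitem{U}
P.~Uzna\'nski.
\newblock Rectangular matrix multiplication from polynomial products.
\newblock arXiv:2610.10494, 2026.

\end{thebibliography}
\end{document}
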